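\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\size}{size}

\title{Locally Approximating Eigenvectors of Sparse Matrices:\\ A Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Menand and Waingarten~\cite{MW26} gave a local computation algorithm for the top eigenvector of a dense matrix. We study the question for sparse matrices. For the random walk matrix of an arbitrary bounded-degree graph, our algorithm gives access to a vector orthogonal to $\one$ with Rayleigh quotient above $\mu$, whenever some mildly delocalized such vector has quotient $\lambda>\sqrt{\mu(1+\mu)/2}$. It makes $n^{1-\Omega(1)}$ queries in preprocessing and $n^{\beta}$ queries per coordinate, for any fixed $\beta>0$.

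We prove a matching $\Omega(n)$ lower bound in every degree. In $d$-regular graphs, sublinearly many queries suffice to beat the Ramanujan value $2\sqrt{d-1}$ when the optimum is above $(d-1)^{1/4}+(d-1)^{3/4}$, and do not suffice when it is below. In particular, the delocalized spectral gap can be approximated within a factor $4/3$, but not within $1.33$. A second algorithm finds approximate top eigenvectors of sparse matrices with arbitrary signs.

As applications, we obtain a local version of Cheeger's inequality for all bounded-degree graphs, and show that distinguishing max-cut value $5/9$ from $1/2+\eps$ takes $\Omega(n)$ queries, although it is possible in polynomial time.
\end{abstract}

\section{Introduction}

Spectral algorithms round an extreme eigenvector of a matrix, often one coordinate at a time. It is therefore natural to ask for single coordinates of such a vector without reading the matrix, as in the model of local computation algorithms~\cite{RTVX11}. Menand and Waingarten~\cite{MW26}, building on~\cite{SW25}, achieved this for $n\times n$ matrices with bounded entries, with additive error $\eps n$ (see also~\cite{BMR26}). They derived local versions of Cheeger's inequality and of Trevisan's max-cut algorithm~\cite{Tre12} for dense graphs.

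An error of $\eps n$ says nothing about a graph with $o(n^2)$ edges. Yet sparse graphs are the usual setting both for local computation and for spectral partitioning.
\begin{quote}
How well can the extreme eigenvectors of a sparse matrix be approximated while reading a vanishing fraction of its rows?
\end{quote}
In contrast with the dense case, the answer is a threshold phenomenon. Up to a certain accuracy, a polynomially small fraction of the rows is enough, on every graph. Beyond it, a constant fraction is needed.

\subsection{Our Contributions}

Call $A\in\R^{n\times n}$ \emph{$d$-sparse} if it is symmetric and each row has at most $d$ nonzero entries, whose absolute values sum to at most $1$. A query returns one row. We consider two problems.
\begin{itemize}
\item \emph{Second eigenvector.} Here $A$ is nonnegative with all row sums equal to $1$, and $\Pi$ is the projection onto $\one^\perp$. The main example is the random walk on a bounded-degree graph, made regular by self-loops.
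\item \emph{Top eigenvector.} Here $A$ has arbitrary signs, and $\Pi=I$.
\end{itemize}
For a constant $\beta\in(0,1)$, let
\[
\Ray(y)=\frac{\ip{\Pi y}{A\Pi y}}{\|\Pi y\|_2^2},\qquad
\lambda_\beta(A)=\max\left\{\Ray(x): x=\Pi x\neq0,\ \|x\|_\infty^2\le n^{-\beta}\|x\|_2^2\right\}.
\]
Some delocalization is necessary, since a component of constant size makes the second eigenvalue equal to $1$ and takes $\Omega(n)$ queries to find. We allow $\beta$ to be arbitrarily small.

An algorithm \emph{solves the $(\lambda,\mu)$-problem} if the following holds on every input with probability $1-o(1)$. It either reports failure or gives access to a vector $y$ with $\Ray(y)>\mu$, and it does not report failure if $\lambda_\beta(A)\ge\lambda$. Our threshold is the function
\[
\Lambda(\mu)=\sqrt{\mu(1+\mu)/2}.
\]

\begin{theorem}[Main Upper Bound]\label{thm:main}
Fix $d$ and $\beta,\lambda,\mu\in(0,1)$ with $\lambda>\Lambda(\mu)$. For some $\delta>0$, a local computation algorithm solves the $(\lambda,\mu)$-problem for the second eigenvector of $d$-sparse matrices with $O(n^{1-\delta})$ queries in preprocessing and $O(n^\beta)$ queries per coordinate.
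\end{theorem}

No expansion, girth or cluster structure is assumed. For the lower bound, let $\mu_d=2\sqrt{d-1}/d$ be the Ramanujan value, and note that
\[
\Lambda(\mu_d)=\frac{(d-1)^{1/4}+(d-1)^{3/4}}{d}.
\]

\begin{theorem}[Main Lower Bound]\label{thm:lb}
Fix $d\ge3$, $\beta\in(0,1)$ and $\mu_d<\mu<\lambda<\Lambda(\mu_d)$. On normalized adjacency matrices of simple $d$-regular graphs, each of the following needs $\Omega(n)$ adaptive queries for success probability $2/3$.
\begin{enumerate}
\item Distinguishing $\lambda_\beta(A)\ge\lambda$ from the case that the second eigenvalue of $A$ is at most $\mu$.
\item Giving access to $y$ with $\Ray(y)\ge\mu$ under the promise $\lambda_\beta(A)\ge\lambda$. Here we count the queries of preprocessing plus those of one coordinate.
\end{enumerate}
\end{theorem}

So the curve $\Lambda$ is exact at $\mu_d$ for every $d\ge 3$. In terms of the spectral gap, the two theorems give the following.

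\begin{corollary}\label{cor:gap}
For every $\eps>0$, a local computation algorithm with the complexity of Theorem~\ref{thm:main} gives access, with probability $1-o(1)$, to $y$ with
\[
1-\Ray(y)\le\tfrac43\,(1-\lambda_\beta(A))+\eps .
\]
For small enough $\eps$, replacing $4/3$ by $1.33$ requires $\Omega(n)$ queries, even on cubic graphs.
\end{corollary}

For matrices with arbitrary signs, we need a slightly stronger promise.

\begin{theorem}\label{thm:signed}
Fix $d$, $\beta\in(0,1)$ and $\lambda,\mu\in(-1,1)$ with $\frac{1+\lambda}{1-\lambda}>\sqrt2\cdot\frac{1+\mu}{1-\mu}$. The $(\lambda,\mu)$-problem for the top eigenvector of $d$-sparse matrices has a local computation algorithm with the complexity of Theorem~\ref{thm:main}.
\end{theorem}

The lower bound also applies to this problem (Section~\ref{sec:together}). For example, when $\mu$ is just above $\mu_{17}=8/17$, Theorem~\ref{thm:signed} applies for $\lambda\geq0.595$, while $\lambda\le 0.588$ needs $\Omega(n)$ queries. We do not determine the exact threshold for signed matrices. All our bounds concern queries: preprocessing takes polynomial time, and we do not optimize $\delta$.

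\subsection{Applications to Graph Partitioning in Sparse Graphs}

For $A$ as in the second eigenvector problem and $S\subseteq[n]$, let $\cut(S)=\sum_{u\in S,v\notin S}A_{uv}$ and $\size(S)=\min\{|S|,n-|S|\}$. Let $\phi(S)=\cut(S)/\size(S)$, with $\phi(S)=1$ if $\size(S)=0$. Let $\phi_\beta(A)$ be the minimum of $\phi(S)$ over sets with $\size(S)\ge n^\beta$.

\begin{theorem}\label{thm:cheeger}
For every $\eps>0$, a local computation algorithm with the complexity of Theorem~\ref{thm:main} answers membership queries to a set $S$ which satisfies $\phi(S)\le\sqrt{16\phi_\beta(A)/3}+\eps$ with probability $1-o(1)$.
\end{theorem}

For max-cut there is an obstruction with no analogue in dense graphs. If the optimum exceeds $1/2$ by a constant, polynomial-time algorithms beat a random cut by a constant~\cite{CW04,Tre12}. Sublinear algorithms cannot.

\begin{theorem}\label{thm:maxcut}
For every $\eps>0$ there is a $D$ such that $\Omega(n)$ queries are needed to distinguish simple $D$-regular graphs in which some cut contains at least $5/9$ of the edges from those in which no cut contains more than $1/2+\eps$ of them.
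\end{theorem}

\paragraph{Related Work.} Goldreich and Ron~\cite{GR00} introduced the use of collisions of random walks to test expansion. Chiplunkar, Kapralov, Khanna, Mousavifar and Peres~\cite{CKKMP18} used the matrix of collision probabilities of a vertex sample to test clusterability, and the clustering oracles of~\cite{GKLMS21} use it to access the spectral embedding of a well-clusterable graph. These results need a large constant gap, or a promise on the structure of the graph. Our sketches are built from the same primitive.

Our hard instance is the noisy parities problem of~\cite{CKKMP18}, who proved an $n^{1/2+\Omega(\eps)}$ lower bound at noise rate $\eps$. For a related planted model, Wan and Xu~\cite{WX26} ask about the query complexity in the region $\kappa\rho^4\le1<\kappa\rho^2$, so the fourth-power boundary already appears in their work. Theorem~\ref{thm:parity} gives a linear lower bound on random regular graphs whenever $(d-1)\rho^4<1$. For max-cut, a linear lower bound was known for ratio $16/17+\eps$~\cite{BOT02}, and bounds of the form $n^{1/2+c}$ for ratios close to $1/2$~\cite{Yos11,CKKMP18}.

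\subsection{Technical Overview}

\subsubsection{Upper Bound}

We keep the plan of~\cite{MW26}: sample coordinates, solve a small eigenproblem, and lift its solution. If the rows of a matrix have squared norm $p$, then a $p$-fraction of the coordinates suffices to lift its large eigenvectors. We want to apply this to a power of $A$, scaled so that the target has eigenvalue at least $1$.

Suppose this power has row sums $L$. Its \emph{light} entries, those below a level $\theta$, can be sketched by collisions among $\sqrt{L/\theta}$ walks per vertex, and they form rows of squared norm at most $\theta L$. The total cost $n\theta^{1/2}L^{3/2}$ is sublinear when $\theta$ is just below $L^{-3}$. If the rows have small $\ell_{4/3}$ norm, the remaining \emph{heavy} entries have row sums much smaller than $\theta^{-1/3}\approx L$. The condition $\lambda>\Lambda(\mu)$ gives exactly this $\ell_{4/3}$ bound, unless a small ball already contains a valid output.

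The main idea is the resulting dichotomy. Either the light entries carry the target, and we lift it, or the heavy entries carry it. In the second case, we use the heavy entries as the steps of a new random walk and start again at a larger scale. Each round lowers the growth rate of the row sums, so there are only constantly many rounds.

\subsubsection{Lower Bound}

We hide a signal in the edge signs of a random regular graph, with correlation $\rho$ per edge. An algorithm that sees a small fraction of the graph sees a forest with a few extra edges. Per vertex, a finite forest has only about $(d-1)^{\ell/2}$ paths of length $\ell$, so a second moment calculation converges when $\rho^2\sqrt{d-1}<1$. The difficulty is that queries may depend on the signs, which destroys the orthogonality behind this calculation. We replace it by a supermartingale that compares every Fourier coefficient of the posterior with its non-adaptive value.

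\section{Preliminaries}

\subsection{Local Computation Algorithms}

We use the two-phase model of~\cite{MW26}. Preprocessing runs once. The query phase then maps an index $u$ to $y_u$, using the stored result, a shared random tape, and further queries to $A$. We ignore bit complexity.

All parameters other than $n$ are constants unless defined in terms of $n$, and we assume $d\ge3$. ``With high probability'' means probability $1-o(1)$. A query bound that holds with high probability can be enforced by aborting. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\tilde O$ hides powers of $\ln n$. Distances refer to the graph of nonzero entries of $A$, so $|\Ball(u,r)|\le d^{r+1}$. In both problems, $\Pi$ commutes with $A$ and
\[
1-\Ray(y)=\ip{y}{(I-A)y}/\|\Pi y\|^2 .
\]

\subsection{Probabilistic Tools}

\begin{itemize}
\item \emph{Matrix Chernoff~\cite{Tro12}.} Take independent positive semidefinite matrices of dimension at most $n$ and norm at most $\nu$, whose sum has mean $I$. For $\zeta\in(0,1)$, the sum is within $\zeta$ of $I$ except with probability $2ne^{-\zeta^2/(3\nu)}$.
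\item \emph{Efron--Stein.} If $g$ is a function of independent bits with means $p_w$, and changing bit $w$ changes $g$ by at most $c_w$, then $\Var g\le\sum_wp_wc_w^2$.
\item \emph{Bonami's two-point inequality~\cite{OD14}.} For a uniform sign $\sigma$, reals $a,b$ and an integer $m\ge1$, we have $\E(a+\sigma b)^{2m}\le(a^2+(2m-1)b^2)^m$.
\item \emph{Random regular graphs.} With high probability, the nontrivial adjacency eigenvalues of a uniformly random simple $d$-regular graph have magnitude at most $2\sqrt{d-1}+o(1)$~\cite{Fri08}. So do all eigenvalues of a uniformly random edge-signing of it~\cite{MOP20}.
\end{itemize}

\section{Local Computation Algorithm for Sparse Matrices}\label{sec:alg}

Theorems~\ref{thm:main} and~\ref{thm:signed} share one algorithm. Let $\mu_1\in(\mu,\lambda)$ be a constant chosen later, and let
\[
T=\left\lfloor\frac{\beta\ln n}{100\ln d}\right\rfloor .
\]
A vertex $u$ is \emph{tame} if the principal submatrix of $A$ on $\Ball(u,T)$ has top eigenvalue at most $\mu_1$.

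\begin{definition}
A \emph{sketch} is a random matrix $\Phi\in\R^{n\times S}$, where $S\subseteq[n]$, together with a number $b\ge1/n$, such that with high probability:
\begin{itemize}
\item every row $\Phi_u$ satisfies $\|\Phi_u\|^2\le b$;
\item after $n^{1-\Omega(1)}$ initial queries, any row can be computed with $\kappa$ queries, where $\kappa\le n^\beta$ and $b\kappa\le n^{-\Omega(1)}$.
\end{itemize}
It is \emph{good} if, with high probability, some $z_0$ satisfies $\Ray(\Phi z_0)\ge\mu_1$ and $\|z_0\|=o(\|\Pi\Phi z_0\|)$.
\end{definition}

\begin{framed}
\noindent\textbf{Preprocessing Phase.}
\begin{enumerate}
\item Read the balls of radius $T$ around $\lceil n^{1-\beta/2}\ln n\rceil$ random vertices. If one of these vertices is not tame, let $y$ be the top eigenvector of its ball and stop.
\item Apply Lemma~\ref{lem:opt} to each sketch in a list of constant length. Store the first pair $(\Phi,z)$ found, which defines $y=\Phi z$. If there is none, report failure.
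\end{enumerate}
\textbf{Query Phase.} On input $u$, return $y_u$. In the second case, this is $\ip{\Phi_u}{z}$.
\end{framed}

Step 1 makes $n^{1-\Omega(1)}$ queries. A vector it returns has support of size $o(n)$, so $\Ray(y)\ge\mu_1-o(1)>\mu$. It returns a vector with high probability if at least $n^{\beta/2}$ vertices are not tame.

\begin{lemma}\label{lem:target}
Suppose $\lambda_\beta(A)\ge\lambda$ and fewer than $n^{\beta/2}$ vertices are not tame. Then there is a unit vector $x_0=\Pi x_0$ with $\ip{x_0}{Ax_0}\ge\lambda-o(1)$, such that all vertices within distance $3T$ of its support are tame.
\end{lemma}
\begin{proof}
Take a unit vector attaining $\lambda_\beta(A)$, and set it to zero within distance $3T$ of every vertex that is not tame. This affects at most $n^{\beta/2}d^{3T+1}=o(n^\beta)$ coordinates, so the vector moves by $o(1)$. If $\Pi\ne I$, subtract its mean on the remaining coordinates, which moves it by another $o(1)$. Then normalize.
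\end{proof}

\begin{lemma}\label{lem:opt}
There is a procedure which reads $O(nb\ln^2n)$ rows of $A$ and of a sketch $\Phi$, and with high probability behaves as follows. Any $z$ it returns satisfies
\[
\Ray(\Phi z)>\mu\qquad\text{and}\qquad\|z\|^2\le\tfrac{1-\mu}{1+\mu}\,\|\Pi\Phi z\|^2 ,
\]
and it returns some $z$ if the sketch is good.
\end{lemma}
\begin{proof}
Let $D=\Phi^\top(I-A)\Phi$ and $V=\Phi^\top\Pi\Phi$. For $y=\Phi z$ and independent uniform vertices $u,u'$,
\[
z^\top Dz=n\,\E\Big[\tfrac12\sum_v|A_{uv}|\,(y_u-\mathrm{sign}(A_{uv})y_v)^2+\Big(1-\sum_v|A_{uv}|\Big)y_u^2\Big].
\]
Also, $z^\top Vz$ equals $n\,\E y_u^2$ or $\frac n2\E(y_u-y_{u'})^2$, according to $\Pi$. So $D$ and $V$ are means of positive semidefinite matrices of norm at most $2nb$, each computable from $O(1)$ rows. Let $\hat D,\hat V$ be averages of $\lceil nb\ln^2n\rceil$ samples. Apply matrix Chernoff after conjugating by $(D+2I)^{-1/2}$ and $(V+I)^{-1/2}$, with $\nu=O(\ln^{-2}n)$. The quadratic forms $\hat D+2I$ and $\hat V+I$ are then within factors $1\pm o(1)$ of $D+2I$ and $V+I$.

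Minimize $z^\top(\hat D+2I)z/z^\top(\hat V+I)z$, and return the minimizer if the value is at most $1-(\mu+\mu_1)/2$. A returned $z\neq0$ satisfies
\[
0\le z^\top Dz\le(1-\mu)\,z^\top Vz-(1+\mu)\|z\|^2,
\]
which gives both claims. For a good sketch, the value at $z_0$ is at most $1-\mu_1+o(1)$.
\end{proof}

Step 2 costs $n^{1-\Omega(1)}+\tilde O(nb\kappa)=n^{1-\Omega(1)}$ queries. It remains to give a list of $O(1)$ sketches, one of which is good whenever the vector $x_0$ of Lemma~\ref{lem:target} exists.

\section{Analysis of the Algorithm}

\subsection{Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:decay},~\ref{lem:split} and~\ref{lem:lift}}

Choose $\mu_1>\mu$ and $\lambda_1$ with $\mu_1<\Lambda(\mu_1)<\lambda_1<\lambda$. For a constant $h\in(0,1)$, let
\[
W=\frac{I+hA}{1+h\lambda_1}.
\]
This matrix is nonnegative and positive semidefinite, and its row sums are at most $e$.

\begin{lemma}\label{lem:decay}
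There are constants $h,\gamma>0$ such that $\sum_v\big((W^j)_{uv}\big)^{4/3}\le e^{-6\gamma j}$ for every tame $u$ and every $j\le T$.
\end{lemma}

We may assume that $1/\gamma$ is an integer and at least $4$.

\begin{definition}
An \emph{$(s,c)$-kernel} is a symmetric matrix $R$ such that $0\le R\le W^s$ entrywise, all row sums are at most $e^{cs}$, and row $u$ can be computed by querying $\Ball(u,3s)$.
\end{definition}

Let $R$ be an $(s,c)$-kernel with $0<c\le1$ and $s=\Omega(\ln n)$. Let $k\ge1$ be an integer with $t:=2ks\le T$. Set
\[
B=R^k,\qquad L=e^{ct},\qquad\theta=e^{-(3c+6\gamma)t},\qquad N=\sqrt{L/\theta},\qquad p=\theta L .
\]
Then $B$ has row sums at most $\sqrt L$, and
\begin{equation}\label{eq:cost}
N=e^{(2c+3\gamma)t},\qquad pN=\theta^{1/2}L^{3/2}=e^{-3\gamma t}.
\end{equation}
From a vertex $u$, run $\mathrm{Poisson}(N)$ independent walks of $k$ steps with transition matrix $e^{-cs}R$. A walk dies with the probability missing from its current row. Let $X_u$ be the set of endpoints of the surviving walks. It contains each $w$ independently with probability $1-\exp(-B_{uw}/\sqrt\theta)$. Let $Y_u$ be another such set, with all these sets independent. Let $S$ contain each vertex independently with probability $p$. Define
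\[
\hat M_{uv}=\theta\cdot\one\{X_u\cap Y_v\ne\emptyset\},\qquad\bar M=\E\hat M,\qquad\Psi=p^{-1/2}\,\hat M_{[n],S}.
\]
The matrix $\bar M$ is the light part of $R^{2k}$. The next two lemmas say that the rest is a kernel of smaller growth rate, and that the light part can be lifted from $S$.

\begin{lemma}\label{lem:split}
There is a $(t,c-\gamma)$-kernel $R'$, determined by $R$ and $k$, with the following property. If all vertices within distance $2T$ of the support of $x$ are tame, then $R^{2k}x=\bar Mx+R'x$.
\end{lemma}

\begin{lemma}\label{lem:lift}
With high probability, all rows of $\Psi$ have squared norm at most $p\ln n$. For every fixed unit vector $x$, the vector $z_0=x_S/\sqrt p$ satisfies $\E\|z_0\|^2=1$ and $\E\|\Psi z_0-\bar Mx\|^2\le2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_2=(\mu_1+\lambda_1)/2$. Fix $a>0$ with
\[
\frac{1+h\lambda}{1+h\lambda_1}>e^a\qquad\text{and}\qquad\frac{1+h\mu_2}{1+h\lambda_1}\le e^{-a},
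\]
and then an integer $J$ with $\sqrt J\ge\max\{2/a,\,(2+4\ln d)/\gamma\}$.

\paragraph{The list of sketches.} Start from the $(s_0,1)$-kernel $W^{s_0}$, where $s_0=\lfloor4^{-J/\gamma}T\rfloor=\Omega(\ln n)$. For each $(s,c)$-kernel $R$ obtained so far with $c>0$, and each $k\in\{2^J,2^{J+1},\dots,2^{2J-1}\}$, form the kernel $R'$ of Lemma~\ref{lem:split} and add to the list
\[
\Phi=W^\ell\Psi,\qquad\text{where }\ell=\lceil t/\sqrt J\rceil .
\]
The recursion has depth $1/\gamma$. So the list has constant length, and always $t\le T$.

By Lemma~\ref{lem:lift}, we may take $b=e^{2\ell}p\ln n\ge e^{-4T}\ge 1/n$. With high probability, each $X_u$ and $Y_v$ uses at most $2N$ walks and so costs $O(Nd^{3s})$ queries. Computing $Y_v$ for all $v\in S$ costs $O(npNd^{3s})$ queries. After that, a row of $\Phi$ costs $\kappa=O(Nd^{\ell+3s})$ queries. Since $s\le t/\sqrt J$, the choice of $J$ gives $e^{2\ell}d^{\ell+3s}=O(e^{\gamma t})$. By~\eqref{eq:cost}, the initial cost is $O(ne^{-2\gamma t})$, while $b\kappa=\tilde O(e^{-2\gamma t})$ and $\kappa=O(e^{3T})\le n^\beta$. As $t=\Omega(\ln n)$, each $\Phi$ is a sketch.

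\paragraph{Choosing the scale.} Let $x_0$ be as in Lemma~\ref{lem:target}, and let $x=W^Tx_0/\|W^Tx_0\|$. Then $x=\Pi x$, and Lemma~\ref{lem:split} applies to $x$. By Cauchy--Schwarz, the ratios $\|W^{j+1}x_0\|/\|W^jx_0\|$ are nondecreasing, and the first is at least $\ip{x_0}{Wx_0}\ge e^a$. Let $P$ project onto the eigenvectors of $A$ with eigenvalue above $\lambda_1$. We obtain
\begin{equation}\label{eq:pure}
\|(I-P)x\|\le e^{-aT},\qquad\|W^{s_0}x\|\ge e^{as_0}\ge\ln n .
\end{equation}

Suppose an $(s,c)$-kernel $R$ in the recursion has $\|Rx\|\ge\ln n$. Then $c>0$, since $\|R\|\le e^{cs}$. By Jensen's inequality, $\|R^jx\|\ge(\ln n)^j$, so the numbers $\tau_j=\ln\|R^jx\|/(js)$ lie in $[0,1]$. By telescoping, one of the $J$ allowed values of $k$ has $\tau_{2k}-\tau_k\le1/J$. If the corresponding $R'$ has $\|R'x\|\ge\ln n$, repeat with $R'$. This process starts at $W^{s_0}$ by~\eqref{eq:pure}, and it stops because $c$ drops by $\gamma$ each time. For the last pair $(R,k)$, writing $\alpha=\|R^kx\|^2=\ip{R^{2k}x}{x}$,
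\begin{equation}\label{eq:scale}
\alpha\ge\ln^4n,\qquad\|R^{2k}x\|\le e^{t/J}\alpha,\qquad\|R^{2k}x-\bar Mx\|\le\ln n .
\end{equation}
This pair depends only on $A$ and $x$, and not on the randomness of the algorithm.

\paragraph{This sketch is good.} Let $z_0=x_S/\sqrt p$ and $w=\Psi z_0$. By Lemma~\ref{lem:lift} and Markov's inequality, with high probability $\|z_0\|\le\ln n$ and $\|w-\bar Mx\|\le\ln n$. Then~\eqref{eq:scale} gives $\ip wx\ge\alpha/2$ and $\|w\|\le2e^{t/J}\alpha$. By~\eqref{eq:pure},
\[
\|P\Pi w\|\ge\ip{w}{Px}\ge\alpha/2-2e^{T/J-aT}\alpha\ge\alpha/4 .
\]
The matrix $W$ does not shrink vectors in the range of $P$. So $y=\Phi z_0=W^\ell w$ has $\|\Pi y\|\ge\alpha/4$, and $\|z_0\|=o(\|\Pi y\|)$. The component of $\Pi y$ on eigenvalues of $A$ at most $\mu_2$ has norm at most
\[
e^{-a\ell}\|w\|\le2e^{-t/J}\alpha=o(\alpha).
\]
Hence $\Ray(y)\ge\mu_2-o(1)\ge\mu_1$.
\end{proof}

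\subsection{Proof of Lemma~\ref{lem:decay}}

We use an inequality of Stroock--Varopoulos type. Let $f\ge0$ be supported in $\Ball(u,T)$, and let $g=f^{2/3}$ entrywise. Since $u$ is tame, $\ip g{Ag}\le\mu_1\|g\|^2$. By symmetry of $A$ and Cauchy--Schwarz,
\[
\ip{f^{1/3}}{Af}=\sum_{v,w}A_{vw}\sqrt{g_vg_w}\cdot\frac{g_v+g_w}2
\le\ip g{Ag}^{1/2}\left(\frac{\|g\|^2+\ip g{Ag}}2\right)^{1/2}\le\Lambda(\mu_1)\|f\|_{4/3}^{4/3}.
\]
For $a,b\ge0$ we have $(a+b)^{4/3}\le a^{4/3}+\frac43a^{1/3}b+b^{4/3}$, by differentiating in $b$. Also, $\|Af\|_{4/3}\le\|f\|_{4/3}$. Therefore
\[
\|Wf\|_{4/3}^{4/3}\le\frac{1+\frac43h\Lambda(\mu_1)+h^{4/3}}{1+\frac43h\lambda_1}\,\|f\|_{4/3}^{4/3}.
\]
For small $h$, the factor is a constant below $1$. Apply this to $f=e_u,We_u,\dots,W^{T-1}e_u$. \qed

\subsection{Proof of Lemma~\ref{lem:split}}

Write $M=B^2=R^{2k}$ and $E=M-\bar M$. The function $\psi(a)=1-e^{-a}$ satisfies $a-a^{4/3}\le\psi(a)\le a$ for $a\ge0$. Fix $u,v$, and let
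\[
a_w=B_{uw}/\sqrt\theta,\qquad a'_w=B_{vw}/\sqrt\theta,\qquad\Sigma=\sum_w\psi(a_w)\psi(a'_w).
\]
By independence, $\psi(\Sigma)\le\Pr[X_u\cap Y_v\ne\emptyset]\le\Sigma\le\sum_wa_wa'_w=M_{uv}/\theta$. It follows that
\[
0\le E_{uv}\le\theta^{-1/3}M_{uv}^{4/3}+\theta^{-1/6}\sum_w\left(B_{uw}^{4/3}B_{vw}+B_{uw}B_{vw}^{4/3}\right).
\]
We have $B\le W^{t/2}$ and $M\le W^t$ entrywise. So if all of $\Ball(u,t/2)$ is tame, Lemma~\ref{lem:decay} gives
\[
\sum_vE_{uv}\le\theta^{-1/3}e^{-6\gamma t}+2\theta^{-1/6}\sqrt L\,e^{-3\gamma t}=e^{(c-4\gamma)t}+2e^{(c-2\gamma)t}\le e^{(c-\gamma)t}.
\]
Obtain $R'$ from the symmetric matrix $E$ by zeroing row and column $u$ whenever $\sum_vE_{uv}>e^{(c-\gamma)t}$. No vertex within distance $t$ of the support of $x$ is zeroed, so $R'x=Ex$. Clearly $0\le R'\le W^t$.

Finally, row $u$ of $B$ is determined by $\Ball(u,t/2+2s)$. Row $u$ of $E$ is an explicit function of the rows of $B$ within distance $t/2$. Row $u$ of $R'$ is determined by the rows of $E$ within distance $t$. The total radius is $2t+2s\le3t$. \qed

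\subsection{Proof of Lemma~\ref{lem:lift}}

With high probability, $|X_u|\le2N$ for all $u$. Given such an $X_u$, the number of $v\in S$ with $X_u\cap Y_v\ne\emptyset$ is a sum of independent indicators. Its mean is at most
\[
p\sum_{w\in X_u}\sum_vB_{vw}/\sqrt\theta\le2pN^2=2L^2 .
\]
Since $L\ge1$, the Chernoff bound shows that it exceeds $L^2\ln n$ with probability $n^{-\omega(1)}$. So all rows satisfy $\|\Psi_u\|^2\le\theta^2L^2\ln n/p=p\ln n$.

The identity $\E\|z_0\|^2=1$ is immediate. The coordinate $(\Psi z_0)_u=p^{-1}\sum_{v\in S}\hat M_{uv}x_v$ has mean $(\bar Mx)_u$. Given $X_u$, the contributions of different $v$ are independent, so
\[
\sum_u\E\Var\big[(\Psi z_0)_u\mid X_u\big]\le\frac\theta p\sum_{u,v}\bar M_{uv}x_v^2\le\frac{\theta L}p=1 .
\]
Adding $w$ to $X_u$ changes the conditional mean by at most $\theta\sum_v|x_v|\Pr[w\in Y_v]\le\sqrt\theta\,(B|x|)_w$. By Efron--Stein and~\eqref{eq:cost},
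\[
\sum_u\Var\E\big[(\Psi z_0)_u\mid X_u\big]\le\sum_{u,w}\frac{B_{uw}}{\sqrt\theta}\cdot\theta\,(B|x|)_w^2\le\theta^{1/2}L^{3/2}\le1 .
\]
Adding the two bounds proves the lemma. \qed

\subsection{Arbitrary Signs: Proof of Theorem~\ref{thm:signed}}

With signs, entrywise comparisons are lost, and we use a single polynomial filter. Choose $\mu<\mu_1<\lambda_1<\lambda_2<\lambda$ and $\eta\in(0,1)$ so that
\[
\omega(\zeta)=\frac{1+\eta\mu_1}{1-\eta\mu_1}\cdot\frac{1-\eta\zeta}{1+\eta\zeta}
\]
satisfies $\omega(\lambda_1)<1/\sqrt2$. Write $\arccos\omega(\lambda_1)=\pi/4+\gamma$ with $\gamma>0$. The map $\omega$ sends the disk $|\zeta|<1/\eta$ to the right half-plane, and $[-1,\mu_1]$ into $[1,\infty)$. Let $t=cT$ for a small constant $c\in(0,1)$, and set
\[
\sigma=e^{-(\pi/4+\gamma)t},\qquad L=\frac{e^{(\pi/4-\gamma)t}}{1-\eta},\qquad F(\zeta)=\sigma\cosh\big(t\arccos\omega(\zeta)\big).
\]
The cosine maps the strip $|\mathrm{Re}\,\vartheta|<\pi/2$ onto the right half-plane, identifying only $\vartheta$ and $-\vartheta$. Since $\cosh$ is even, $F$ is analytic on the disk, where $|F|\le e^{(\pi/4-\gamma)t}$. So its $j$th Taylor coefficient has magnitude at most $e^{(\pi/4-\gamma)t}\eta^j$.

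Let $f=\sum_j f_j\zeta^j$ be the Taylor polynomial of degree $\lfloor T/2\rfloor$. For small $c$, it is within $\sigma$ of $F$ on $[-1,1]$. Since $\arccos$ is imaginary on $[1,\infty)$, we get $\sum_j|f_j|\le L$ and
\[
|f|\le2\sigma\text{ on }[-1,\mu_1],\qquad|f|\le2\text{ on }[-1,\lambda_1],\qquad f\ge n^{\Omega(1)}\text{ on }[\lambda_2,1].
\]
Let $B=f(A)$ and $y_0=B^2x_0$. The vector $x_0$ has constant mass on eigenvalues at least $\lambda_2$. Hence $\|y_0\|\ge n^{\Omega(1)}$ and $\Ray(y_0)\ge\lambda_1-o(1)$.

\paragraph{The sketch.} A walk from $u$ picks length $j$ with probability $|f_j|/L$ and moves according to the entrywise absolute value $|A|$. With any leftover probability it dies and returns $0$. If it ends at $w$, it returns $Le_w$ times the signs of $f_j$ and of the traversed entries. Let $X_u$ and $Y_u$ be independent averages of $N=\lceil L^2/\sigma^2\rceil$ walks. Then $\E X_u=Be_u$, and
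\[
\mathrm{Cov}(X_u)\preceq\tfrac LN\,\mathrm{diag}(\bar Be_u),
\]
where $\bar B=\sum_j|f_j||A|^j$ is symmetric with row sums at most $L$. Therefore, for every fixed $g$,
\begin{equation}\label{eq:var}
\sum_u\Var\ip{X_u}g\le\sigma^2\|g\|^2 .
\end{equation}
Sample $S$ at rate $p=\sigma^4$, and let $\Psi_{uv}=\ip{X_u}{Y_v}/\sqrt p$ for $v\in S$. Obtain $\Phi$ by zeroing the rows of $\Psi$ whose squared norm exceeds $b=p\ln n\ge1/n$. The initial cost is $\tilde O(npN)$, and a row costs $\kappa=\tilde O(N)=\tilde O(e^{\pi t})\le n^\beta$. Since $pN=O(e^{-4\gamma t})$, this is a sketch.

\paragraph{It is good.} A polynomial of degree at most $T$ acts on $e_u$ in the same way for $A$ and for its submatrix on $\Ball(u,T)$. So a tame $u$ has $\|Be_u\|\le2\sigma$ and $\|B^2e_u\|\le4\sigma^2$. If all of $\Ball(u,T)$ is tame, the covariance bound then gives
\begin{equation}\label{eq:mom}
\E\|X_u\|^2\le5\sigma^2,\qquad\E\|BX_u\|^2\le20\sigma^4 .
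\end{equation}
Let $z_0=(x_0)_S/\sqrt p$ and $g=p^{-1}\sum_{v\in S}(x_0)_vY_v$. Then $(\Psi z_0)_u=\ip{X_u}g$ and $\E g=Bx_0$. By~\eqref{eq:var} and~\eqref{eq:mom},
\[
\E\|\Psi z_0-Bg\|^2\le\sigma^2(L^2+5\sigma^2/p)=O(1),\qquad\E\|Bg-y_0\|^2\le20\sigma^4/p=20 .
\]
For $u$ in the support of $y_0$, the same bounds give $\E\|\Psi_u\|^2\le\E\|BX_u\|^2+\sigma^2\E\|X_u\|^2\le25p$. So row $u$ is zeroed with probability at most $25/\ln n$. Thus $\E\|\Phi z_0-y_0\|^2=o(\|y_0\|^2)$, while $\E\|z_0\|^2=1$. By Markov's inequality, the sketch is good. \qed

\section{Lower Bound}

Fix $d\ge3$ and $\rho\in(0,1)$, and write $q=d-1$.

\begin{definition}[Noisy Parities~\cite{CKKMP18}]
Let $H$ be the multigraph on $[n]$ given by a uniform perfect matching of the half-edges $[n]\times[d]$, where $n$ is even. Under $\mathcal D_0$, the edges receive independent uniform signs $\sigma_e$. Under $\mathcal D_1$, draw a uniform $x\in\{\pm1\}^n$ and independent signs $\xi_e$ of mean $\rho$, and give the edge $e=uv$ the sign $\sigma_e=x_ux_v\xi_e$.
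\end{definition}

In one \emph{step}, an algorithm names an unrevealed half-edge and learns its partner and the sign of the edge.

\begin{theorem}\label{thm:parity}
Suppose $q\rho^4<1$. For every $\eps>0$ there is a $\delta>0$ such that, for any algorithm taking $Q\le\delta n$ steps, the laws of the pair $(H,\text{transcript})$ under $\mathcal D_0$ and $\mathcal D_1$ have total variation distance at most $\eps$.
\end{theorem}

\subsection{Theorem~\ref{thm:parity} assuming Lemmas~\ref{lem:potential} and~\ref{lem:cycles}}

We may assume that the algorithm is deterministic. A vertex is \emph{seen} once one of its half-edges has been named or returned. Step $t$ names a half-edge at $u_t$ and reveals an edge $e_t=u_tv$. If $v$ was already seen, including the case $v=u_t$, call $e_t$ a \emph{collision}. Otherwise, call it a \emph{tree edge} and make $u_t$ the parent of $v$. The tree edges form a rooted forest on at most $2Q$ vertices. Let $F_t=\{e_1,\dots,e_t\}$.

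Fix $\alpha$ with $\rho^2<\alpha<q^{-1/2}$ and a large integer $m$, and put
\[
\eta=(\rho^2/\alpha)^m,\qquad K=2m .
\]
Give tree edges weight $\alpha$ and collisions weight $K$. For an edge set $J$, let $\mathrm{wt}(J)$ be the product of its weights and $\partial J$ its set of odd-degree vertices. For $S\subseteq[n]$, define
\[
z_t(S)=\sum_{\substack{J\subseteq F_t\\\partial J=S}}\prod_{e\in J}\rho\sigma_e,\qquad
g_t(S)=\sum_{\substack{J\subseteq F_t\\\partial J=S}}\mathrm{wt}(J),\qquad
\chi_t(S)=\sum_{\substack{J\subseteq E(H)\setminus F_t\\\partial J=S}}\eta^{|J|}.
\]
Given $H$, the transcript is determined by the sequence of revealed signs, which is uniform under $\mathcal D_0$. So the likelihood ratio of the two laws is
\[
Z=\E_x\prod_{e=uv\in F_Q}(1+\rho\sigma_ex_ux_v)=z_Q(\emptyset).
\]

\begin{lemma}\label{lem:potential}
For every $H$, we have $\E_{\mathcal D_0}\big[(Z^2/g_Q(\emptyset))^m\mid H\big]\le\chi_0(\emptyset)$.
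\end{lemma}

\begin{lemma}\label{lem:cycles}
For small enough $\delta$, under either distribution, the expected total weight of the cycles in $F_Q$ is $O(\delta)$. The constants depend only on $d$, $\alpha$ and $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Assume $\eps<1$. A set $J$ with $\partial J=\emptyset$ is an edge-disjoint union of cycles. Hence, summing over cycles $C$,
\[
g_Q(\emptyset)\le\exp\Big(\sum_{C\subseteq F_Q}\mathrm{wt}(C)\Big),\qquad\chi_0(\emptyset)\le\exp\Big(\sum_{C\subseteq H}\eta^{|C|}\Big).
\]
There are at most $(nd^2)^\ell$ possible cycles of length $\ell\le n$, and each appears in $H$ with probability at most $n^{-\ell}$. So the second sum has mean at most $\sum_{\ell\ge1}(d^2\eta)^\ell$.

Let $\mathcal G$ be the event that both $g_Q(\emptyset)$ and $\chi_0(\emptyset)$ are at most $1+\eps$. Choose $m$ large and then $\delta$ small. By Markov's inequality and Lemma~\ref{lem:cycles}, $\E_{\mathcal D_0}[Z\one_{\mathcal G}]=\Pr_{\mathcal D_1}[\mathcal G]\ge1-\eps$. By Lemma~\ref{lem:potential} and Jensen's inequality, $\E_{\mathcal D_0}[Z^2\one_{\mathcal G}]\le(1+\eps)^2$. Thus $\E_{\mathcal D_0}(1-Z\one_{\mathcal G})^2\le5\eps$, and the total variation distance is $\E_{\mathcal D_0}(1-Z)_+\le\sqrt{5\eps}$. Rescaling $\eps$ completes the proof.
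\end{proof}

\subsection{Proof of Lemma~\ref{lem:potential}}

Let $r_t(S)=z_t(S)^2/g_t(S)$. If $g_t(S)=0$, then $z_t(S)=0$, and we set $r_t(S)=0$. Condition on $H$ and on the first $t-1$ steps. This determines $e=e_t$ and its type, while $\sigma_e$ is still uniform. With $S'=S\,\triangle\,\partial e$,
\begin{align*}
z_t(S)&=z_{t-1}(S)+\rho\sigma_e\,z_{t-1}(S'),\\
g_t(S)&=g_{t-1}(S)+\mathrm{wt}(e)\,g_{t-1}(S'),\\
\chi_{t-1}(S)&=\chi_t(S)+\eta\,\chi_t(S').
\end{align*}
We claim that
\begin{equation}\label{eq:step}
\E\,r_t(S)^m\le r_{t-1}(S)^m+\eta\,r_{t-1}(S')^m .
\end{equation}
If $e$ is a tree edge, its new endpoint lies in exactly one of $S$ and $S'$, and $g_{t-1}$ vanishes on that set. So $r_t(S)$ equals $r_{t-1}(S)$ or $(\rho^2/\alpha)\,r_{t-1}(S')$, and~\eqref{eq:step} holds. If $e$ is a collision, the two-point inequality gives
\[
\E\,r_t(S)^m\le\left(\frac{g_{t-1}(S)\cdot r_{t-1}(S)+Kg_{t-1}(S')\cdot\rho^2r_{t-1}(S')}{g_{t-1}(S)+Kg_{t-1}(S')}\right)^m
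\]
whenever $g_t(S)>0$. The fraction is a weighted average of $r_{t-1}(S)$ and $\rho^2r_{t-1}(S')$, so it is at most the larger of the two. As $\rho^{2m}\le\eta$, this proves~\eqref{eq:step}.

By~\eqref{eq:step} and the recurrence for $\chi$, the process $\sum_Sr_t(S)^m\chi_t(S)$ is a supermartingale. It starts at $\chi_0(\emptyset)$. Its final value is at least $r_Q(\emptyset)^m$, because $\chi_Q(\emptyset)\ge1$. \qed

\subsection{Proof of Lemma~\ref{lem:cycles}}

Under both distributions, given the past, the partner of the named half-edge is uniform among the other unrevealed half-edges. There are at least $n$ of them.

Let $\mathcal P$ be the total weight of the directed simple paths in $F_Q$, including the paths of length zero at seen vertices. A cycle completed at step $t$ consists of a collision and an earlier path starting at $u_t$. Any given path is closed with probability at most $d/n$, and each vertex serves as $u_t$ at most $d$ times. So the expected cycle weight is at most $(Kd^2/n)\,\E\mathcal P$, and it suffices to show $\E\mathcal P=O(Q)$.

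For a large constant $\ell_0$, call a path with $k\ge0$ collisions \emph{long} if it has at least $k\ell_0$ tree edges, and \emph{short} otherwise.

\paragraph{Long paths.} Fix $\alpha_1\in(\alpha,q^{-1/2})$. On the seen vertices, let $U_{vw}=\one\{w\text{ is the parent of }v\}$. The matrix $U^j$ has row sums at most $1$ and column sums at most $2q^j$, so $\|U^j\|\le\sqrt{2q^j}$. Therefore
\[
\Gamma=\sum_{i,j\ge0}\alpha_1^{i+j}\,U^i(U^\top)^j\qquad\text{satisfies}\qquad\|\Gamma\|\le C_1:=\frac2{(1-\alpha_1\sqrt q)^2}.
\]
Let $C$ be the adjacency matrix of the collisions, so that $\|C\|\le d$. A simple path in a rooted forest goes up and then down. So the long paths have total weight at most
\[
\sum_{k\ge0}K^k(\alpha/\alpha_1)^{k\ell_0}\,\one^\top\Gamma(C\Gamma)^k\one\le2QC_1\sum_{k\ge0}\left(KdC_1(\alpha/\alpha_1)^{\ell_0}\right)^k\le4QC_1,
\]
once $\ell_0$ is large enough.

\paragraph{Short paths.} A short path has $k\ge1$ collisions and $k+1$ segments in the forest. Describe each segment by the rank of its highest vertex in the order of being seen, and by the two sequences of labels in $[d]$ that lead down to its ends. Add the labels of the two half-edges of each collision. There are at most $(2Q)^{k+1}C_2^k$ descriptions, where $C_2$ depends on $d$ and $\ell_0$.

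Fix a description. It specifies $k$ pairs of half-edges by addresses. An address is resolved as soon as its vertex is seen, and it never changes afterwards. Call a step a \emph{trial} if the named half-edge and another unrevealed half-edge form one of these pairs, with both addresses resolved; if several pairs qualify, take the first. The trial succeeds if the two are matched, which has conditional probability at most $1/n$. If the described path occurs, then there are exactly $k$ trials and all succeed, because both ends of a collision are seen before the partner is drawn. So the path occurs with probability at most $n^{-k}$.

Its weight is at most $K^k$. The short paths therefore have expected total weight at most
\[
2Q\sum_{k\ge1}(2\delta C_2K)^k\le2Q
\]
for small $\delta$. \qed

\subsection{Putting Everything Together: Proof of Theorem~\ref{thm:lb}}\label{sec:together}

Condition on $H$ being simple. This event has the same probability under both distributions, and it is bounded away from zero. So Theorem~\ref{thm:parity} remains valid.

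Let $G$ be the $2$-lift on $[n]\times\{\pm1\}$, which joins $(u,a)$ to $(v,\sigma_{uv}a)$ for each edge $uv$. Let $A$ be its normalized adjacency matrix. A row of $A$ can be read in $d$ steps. Splitting functions into those even and odd in $a$ shows that the spectrum of $G$ is the union of the spectra of $H$ and of its signing. So under $\mathcal D_0$, with high probability, all nontrivial eigenvalues of $A$ have magnitude at most $\mu_d+o(1)$.

At $\rho=q^{-1/4}$, the quantity $(q\rho+1/\rho)/d$ equals $\Lambda(\mu_d)$. Choose $\rho\in(q^{-1/2},q^{-1/4})$ so that it exceeds $\lambda$.

\begin{lemma}\label{lem:planted}
Under $\mathcal D_1$, with high probability, $\lambda_\beta(A)\ge\lambda$.
\end{lemma}
\begin{proof}
Let $A_\xi$ be the unnormalized adjacency matrix of $H$ signed by $\xi$. Let $y^{(j)}_u$ be $(q\rho)^{-j}$ times the sum of $\prod_e\xi_e$ over the non-backtracking walks of length $j$ from $u$. For $\ell\ge2$, the usual recurrence for such walks gives
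\[
A_\xi y^{(\ell)}=q\rho\,y^{(\ell+1)}+\rho^{-1}y^{(\ell-1)}.
\]
If $\Ball(u,\ell+1)$ is a tree, then $\E y_u^{(\ell)}=d/q\ge1$, and for $1\le j\le\ell$,
\[
\E\big(y_u^{(j+1)}-y_u^{(j)}\big)^2=\frac{dq^j(1-\rho^2)}{(q\rho)^{2j+2}}=O\big((q\rho^2)^{-j}\big).
\]
For constant $\ell$, with high probability all but $o(n)$ of these balls are trees. Given $H$, the coordinates are bounded, and those with disjoint balls are independent. By Chebyshev's inequality, with high probability $y=y^{(\ell)}$ satisfies
\[
\|y\|^2\ge n/2,\qquad\|A_\xi y-(q\rho+1/\rho)y\|^2=O\big((q\rho^2)^{-\ell}n\big).
\]
As $q\rho^2>1$, for a large constant $\ell$ the vector $(u,a)\mapsto a\,x_uy_u$ has Rayleigh quotient at least $\lambda$. It is orthogonal to $\one$, its entries are $O(1)$, and its squared norm is at least $n$.
\end{proof}

Together with Theorem~\ref{thm:parity}, this proves part 1. Using the signed adjacency matrix of $H$, divided by $d$, and the vector $(x_uy_u)_u$ gives the same lower bound for the $(\lambda,\mu)$-problem for the top eigenvector.

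For part 2, the output $y$ may be too concentrated for its Rayleigh quotient to be estimated by sampling, so we clip it. Write $n'=2n$ and $\mathcal E(f)=\ip f{(I-A)f}$, and let
\[
\Theta(f)=\frac{(1-\mu_d)\|\Pi f\|^2-\mathcal E(f)}{n'}=\frac{1-\mu_d}2\,\E_{u,v}(f_u-f_v)^2-\frac12\,\E_{u\sim v}(f_u-f_v)^2 .
\]
For $a<b$, let $\psi_{a,b}(s)=\min\{1,\max\{0,(s-a)/(b-a)\}\}$.

\begin{lemma}\label{lem:clip}
There is a constant $c>0$ such that, with high probability, every $y$ with $\Ray(y)\ge\mu$ has $\Theta(\psi_{a,b}(y))\ge c$ for some $a<b$.
\end{lemma}
\begin{proof}
Normalize so that $y\perp\one$ and $\|y\|^2=n'$. For $\tau=2^j$, let $f$ be $y$ clipped to $[-\tau,\tau]$, and let $g=y-f$. The sum of $\tau\|g\|_1$ over all $j$ is at most $2\|y\|^2$. So for any $j_0$, some $j\in[j_0,2j_0)$ has $\tau\|g\|_1\le2n'/j_0$. For this $j$,
\[
\|\Pi f\|^2\ge\|y\|^2-\|g\|^2-2\tau\|g\|_1-\|g\|_1^2/n'=\|y\|^2-\|g\|^2-O(n'/j_0).
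\]
Both $f$ and $g$ are nondecreasing functions of $y$, so $\mathcal E(f)\le\mathcal E(y)-\mathcal E(g)$.

The vector $\tilde g_u=(g_{(u,1)}^2+g_{(u,-1)}^2)^{1/2}$ is supported on at most $2n/\tau^2$ vertices of $H$. Let $A_H$ be the normalized adjacency matrix of $H$. By Cauchy--Schwarz and Friedman's theorem,
\[
\ip g{Ag}\le\ip{\tilde g}{A_H\tilde g}\le\big(\mu_d+o(1)+2/\tau^2\big)\|g\|^2 .
\]
Combining these bounds gives $\Theta(f)\ge\mu-\mu_d-O(1/j_0)-o(1)$. Take $j_0$ to be a large constant and rescale $f$ to $[0,1]$.
\end{proof}

The functions $(s,s')\mapsto(\psi_{a,b}(s)-\psi_{a,b}(s'))^2$ form a bounded semialgebraic family, which has finite pseudo-dimension. By uniform convergence, $O(1)$ random pairs and edges suffice to estimate $\Theta(\psi_{a,b}(y))$ within $c/4$ for all $a<b$ at once, with probability $0.99$. Under $\mathcal D_0$, with high probability, every $[0,1]$-valued $f$ has $\Theta(f)\le o(1)$.

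Now take an algorithm as in part 2, cut off at its query bounds. Preprocessing and $O(1)$ coordinates let us test whether some estimate exceeds $c/2$. This distinguishes $\mathcal D_1$ from $\mathcal D_0$ with advantage at least $1/2$, and Theorem~\ref{thm:parity} proves part 2. \qed

\section{Local Computation Algorithm for Sparsest Cut}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By the AM--GM inequality, $\Lambda(\mu)<(1+3\mu)/4$ for $\mu\in(0,1)$. Run Theorem~\ref{thm:main} with $\lambda=(1+3\mu)/4$ for every multiple $\mu\in(0,1)$ of $\eps/2$, and keep the successful run with the largest $\mu$. With high probability, every run with $1-\mu\ge\frac43(1-\lambda_\beta(A))$ succeeds. If all runs fail, output $e_1$, which has $\Ray(e_1)\ge-1/(n-1)$. The lower bound is Theorem~\ref{thm:lb} with $d=3$, since
\[
\frac{1-\mu_3}{1-\Lambda(\mu_3)}=\frac{3-2\sqrt2}{3-2^{1/4}-2^{3/4}}=1.33002\ldots\qedhere
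\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheeger}]
If $n^\beta\le|S|\le n/2$, then $\Pi\one_S$ is feasible for $\lambda_\beta(A)$ and has $1-\Ray(\one_S)\le2\phi(S)$. So Corollary~\ref{cor:gap} gives $y$ with
\[
g:=1-\Ray(y)\le\tfrac83\phi_\beta(A)+\eps^2/32 .
\]
Let $S_\tau=\{u:y_u>\tau\}$ and let $m$ be a median of $y$. Let $\nu$ be the measure with density $2|\tau-m|$ on $[-\|y\|_\infty,\|y\|_\infty]$. Its mass is at most $4\|y\|_\infty^2$. The usual proof of Cheeger's inequality gives
\[
\int\size(S_\tau)\,d\nu=\|y-m\one\|^2\ge\|\Pi y\|^2,\qquad\int\cut(S_\tau)\,d\nu\le\sqrt{2g}\,\|y-m\one\|^2 .
\]
If $y$ is $e_1$ or comes from Step 1 of the algorithm, read its support and choose the best $S_\tau$ exactly.

Otherwise $y=\Phi z$, and Lemma~\ref{lem:opt} gives $\|y\|_\infty^2\le b\|z\|^2\le b\|\Pi y\|^2$. Let $\Delta=\eps/(8b)$. Then $\int\Delta\,d\nu\le\frac\eps2\int\size(S_\tau)\,d\nu$, so some $\tau$ has
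\[
\frac{\cut(S_\tau)+\Delta}{\size(S_\tau)+\Delta}\le\sqrt{2g}+\frac\eps2\le\sqrt{\tfrac{16}3\phi_\beta(A)}+\frac{3\eps}4 .
\]
Evaluate $y$ at $\lceil nb\ln^2n\rceil$ random vertices and their neighbors, at a cost of $\tilde O(nb\kappa)$ queries. There are at most $n+1$ level sets. By the Chernoff bound, the sample estimates $\cut(S_\tau)+\Delta$, $|S_\tau|+\Delta$ and $n-|S_\tau|+\Delta$ within factors $1\pm o(1)$ for all of them. Store the $\tau$ that minimizes the estimated ratio. Since $\cut(S)\le\size(S)$ for every $S$, the true ratio is an upper bound on $\phi(S_\tau)$. A membership query needs one coordinate of $y$.
\end{proof}

\section{Lower Bound for Max-Cut}

\begin{proof}[Proof of Theorem~\ref{thm:maxcut}]
Take $d=257$, so that $2\sqrt q=32$ and Theorem~\ref{thm:parity} applies for every $\rho<1/4$. Let $A'$ be the unnormalized adjacency matrix of the $2$-lift of $H$ with signs $-\sigma_e$. Under $\mathcal D_0$, with high probability, the least eigenvalue of $A'$ is at least $-32-o(1)$. Under $\mathcal D_1$, with high probability, the assignment $(u,a)\mapsto ax_u$ cuts a $(1+\rho)/2-o(1)$ fraction of the edges.

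For a large even constant $k$, let $X$ be the adjacency matrix of a $k$-regular graph on $32k+1$ vertices whose nontrivial eigenvalues have magnitude at most $\eps k$. A random circulant graph has this property, by Hoeffding's inequality. Consider the simple $289k$-regular graph with adjacency matrix
\[
A'\otimes X+I\otimes(\one\one^\top-I).
\]
It replaces each vertex by a clique. It has $\Theta(n)$ vertices, and each of its rows can be read in $d$ steps.

Under $\mathcal D_0$, its eigenvalues are at least $k(-32-o(1))+32k=-o(1)$ on vectors that are constant on cliques. They are at least $-257\eps k-1$ on the orthogonal complement. So every cut contains at most a
\[
\frac12+\frac{257\eps k+1}{2\cdot289k}\le\frac12+\eps
\]
fraction of the edges. Under $\mathcal D_1$, extending the planted assignment to the cliques cuts a $\frac{257}{289}\cdot\frac{1+\rho}2-o(1)$ fraction. As $\rho\to1/4$, this tends to $1285/2312>5/9$. Theorem~\ref{thm:parity} completes the proof.
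\end{proof}

\end{document}
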